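# Isothermic surfaces of spherical type and the Laplacian of a light cone lift

Claude

*Autonomous unpublished manuscript*

**Summary.** An isothermic surface without umbilics has a lift to the light cone whose Hopf differential is the given polarization. From one identity for the Laplacian of this lift we obtain the Möbius geometric characterization, due to Hertrich-Jeromin, Musso and Nicolodi, of cmc-1 surfaces in hyperbolic space and minimal surfaces in Euclidean space. The characterization is then extended across umbilics, and the descriptions of these surfaces by Darboux and $T$-transformations are recovered.

## 1. Introduction

This note gives a short proof of a theorem that recognizes two classes of surfaces from metric geometry by conformal data alone.

In metric geometry, surfaces of constant mean curvature $h$ in hyperbolic space of curvature $-h^2$ are close relatives of Euclidean minimal surfaces. R. Bryant [3] represented them by holomorphic data, and M. Umehara and K. Yamada [11] deformed one class into the other.

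In Möbius geometry, U. Hertrich-Jeromin, E. Musso and L. Nicolodi [9] singled out both classes among isothermic surfaces by either of two conditions: the central sphere congruence has Gauss curvature 1, or its second envelope is a Darboux transform. Their proof starts from Blaschke's theorem [1] that this congruence is Ribaucour. It then adapts a quaternionic frame to both envelopes and evaluates the Gauss and Codazzi equations for five functions. Parts of the theorem have since been obtained from the structure equations of splittings of Minkowski space, in [5] and in [4, Cor. 4], where the congruence is assumed to be Ribaucour. A related characterization by Bryant's quartic differential is given in [2].

Closest to our argument is the work of F. Burstall and S. Santos [7]. Building on the structure equations of [6], they construct a formal conserved quantity by recursion. They observe that a surface has constant mean curvature as soon as a certain coefficient has constant length, which recovers a criterion of Musso and Nicolodi.

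Our observation is that, in the case at hand, the relevant vector is just the Laplacian of a suitable lift of the surface, and that its squared length measures the deviation of the curvature from 1. The lift itself occurs in the frame of [9], as does the constant vector that we end up with. The passage from a constant length to a constant vector is the idea of [7]. What we save is Blaschke's theorem, the adapted frame with its system of structure equations, and the recursion. The second envelope is never needed as an input to the computation, which amounts to comparing $F_{zz\bar z}$ with $F_{z\bar zz}$.

Section 2 fixes the notation, and section 3 contains the definitions and the identity (7). The theorem is proved in section 4.1. The rest of section 4 is not needed for that proof: it treats umbilics and the two companion theorems of [9].

Throughout, $M$ is a connected Riemann surface with local coordinate $z=x+iy$. Of Möbius geometry we only use

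## 2. The Light cone formalism

in its standard form (cf. [6], [8]). The points of $S^3$ are the null lines in Minkowski space $\mathbb R^{4,1}$, whose product we extend complex bilinearly. A unit spacelike vector represents the 2-sphere of null lines orthogonal to it. The space forms in $S^3$ are the quadrics
$$E_Q=\{Y\mid\langle Y,Y\rangle=0,\ \langle Y,Q\rangle=-1\},\qquad Q\ne0,$$
of sectional curvature $-\langle Q,Q\rangle$. For null $Q$ this is Euclidean space. For spacelike $Q$ it consists of two hyperbolic spaces with ideal boundary $Q^\perp$.

Let $F$ be any lift to the light cone of a conformal immersion $f:M\to S^3$, with induced metric $e^{2u}|dz|^2$. Put
$$P:=2e^{-2u}F_{z\bar z}.$$
This is half the Laplace–Beltrami operator applied to $F$, so it does not depend on $z$. Differentiating $\langle F,F\rangle=\langle F_z,F_z\rangle=0$ and $\langle F_z,F_{\bar z}\rangle=\frac12e^{2u}$ gives
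$$F,P\perp F_z,F_{\bar z},\qquad\langle P,F\rangle=-1,\qquad F_{zz}-2u_zF_z\perp F,F_z,F_{\bar z}.\tag{1}$$
Thus $F$ and $P$ span a Lorentz plane orthogonal to the tangent plane of $F$. The unit vector $s$ orthogonal to both planes, with its sign fixed by orientation, is the *central sphere congruence* of $f$. It does not depend on the lift.

The *Hopf differential* of $F$ is $\kappa\,dz^2$, where $\kappa=2\langle F_{zz},s\rangle$. It scales like $F$, and its zeros are the umbilics.

The vector $s_z$ is orthogonal to $s$, $F$ and $F_{\bar z}$, and $\langle s_z,F_z\rangle=-\kappa/2$. Hence $s_z=aF-\kappa e^{-2u}F_{\bar z}$ for some function $a$. In particular $s_{\bar z}\perp F_{zz}$, so that
$$\kappa_{\bar z}=2\langle F_{z\bar zz},s\rangle=-2\langle F_{z\bar z},s_z\rangle=ae^{2u}.$$
This is Rodrigues' formula in Möbius geometry:
$$s_z=e^{-2u}(\kappa_{\bar z}F-\kappa F_{\bar z}).\tag{2}$$

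If $F$ takes values in $E_Q$, then $n=s+\langle s,Q\rangle F$ is a unit vector orthogonal to $Q$, $F$ and $dF$. So $n$ is the normal of $F$ in $E_Q$, and the mean curvature is
$$H=\langle P,n\rangle=-\langle s,Q\rangle.\tag{3}$$

By (2), the central spheres induce a metric exactly where there are no umbilics. This is therefore the setting of the theorem on

## 3. Isothermic surfaces and their Transformations

We adopt the definitions of [9].

**Definition (isothermic immersion).** *Let $q\not\equiv0$ be a holomorphic quadratic differential on $M$, the polarization. A conformal immersion is isothermic if its Hopf differential is $\varrho\,q$ for a real function $\varrho$.*

Except in section 4.2, we assume that $q$ has no zeros, and we use coordinates with $q=dz^2$.

### 3.1 The Darboux transformation

Define
$$\omega=e^{-2u}(F_{\bar z}\,dz+F_z\,d\bar z),\qquad\eta Y=\langle Y,F\rangle\,\omega-\langle Y,\omega\rangle F.$$
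The $\mathfrak{so}(4,1)$-valued 1-form $\eta$ does not change when $F$ is rescaled.

**Definition (Darboux transformation).** *Let $\lambda\in\mathbb R$. A map $\hat f:M\to S^3$, nowhere equal to $f$, is a $\lambda$-Darboux transform of $f$ if its lifts $Y$ satisfy*
$$dY\equiv2\lambda\,\eta Y\pmod Y.\tag{4}$$

For $\lambda=0$ this says that $\hat f$ is a point.

Equation (4) is the Riccati equation by which [9] defines the transformation. To see this, use Euclidean lifts $F=o+f+\frac12|f|^2\infty$, and likewise for $\hat f$, where $o$ and $\infty$ are null with $\langle o,\infty\rangle=-1$. Put $v=\hat f-f$, and let $dCf=-e^{-2u}(f_xdx-f_ydy)$ be the differential of the Christoffel transform. Then $\langle Y,F\rangle=-\frac12|v|^2$ and $\langle Y,\omega\rangle=-\langle v,dCf\rangle$, so (4) becomes
$$d\hat f=\lambda\big(|v|^2dCf-2\langle v,dCf\rangle v\big).$$
In quaternions the right side is $\lambda\,v\,dCf\,v$.

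### 3.2 The T-transformation

This notion is used only in section 4.4. The connections $d+t\eta$, $t\in\mathbb R$, are flat (cf. [7]), so locally there is a map $T$ into $O(4,1)$ with $dT=-2\lambda T\eta$. The *$T_\lambda$-transform* of $f$ is $Tf$, defined up to Möbius transformation. This agrees with [9]: in both models, $T$ is the family of Möbius transformations that sends every $\lambda$-Darboux transform to a point.

### 3.3 The Hopf lift

Now let $f$ be isothermic without umbilics. Dividing any lift by $\varrho$, we obtain the *Hopf lift* $F$, whose Hopf differential is $q$. With $\kappa=1$, formula (2) reads
$$s_z=-e^{-2u}F_{\bar z},\qquad\text{that is,}\qquad ds=-\omega.\tag{5}$$
Hence $s$ induces the metric $e^{-2u}|dz|^2$, of Gauss curvature $K=4e^{2u}u_{z\bar z}$.

Moreover, $s$ and $F$ have the same tangent planes. The envelopes of $s$, that is, the null lines orthogonal to $s$ and $ds$, therefore lie in the plane of $F$ and $P$. One of them is $f$. The *second envelope* is spanned by $P+\frac12\langle P,P\rangle F$.

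By (1), the vector $F_{zz}-2u_zF_z$ is a combination of $s$ and $F$. By (5) it equals $-e^{2u}s_{z\bar z}$, so it is real. Since $\kappa=1$,
$$2F_{zz}-4u_zF_z=s-hF\tag{6}$$
with a *real* function $h$. Differentiate (6) with respect to $\bar z$ and insert $2F_{z\bar z}=e^{2u}P$:
$$e^{2u}P_z-Ke^{-2u}F_z=s_{\bar z}-hF_{\bar z}-h_{\bar z}F.$$
Using (5) on the right side, we arrive at (7) below.

Now take the product of (7) with $F_{\bar z}$, using $\langle P_z,F_{\bar z}\rangle=-\frac12e^{2u}\langle P,P\rangle$, and then with $P$. This gives the two equations (8), and proves the following

**Lemma.** *The Hopf lift of an isothermic immersion without umbilics satisfies*
$$P_z-h\,s_z=(K-1)e^{-4u}F_z-e^{-2u}h_{\bar z}F\tag{7}$$
*with a real function $h$. In particular,*
$$\langle P,P\rangle=(1-K)e^{-4u}\qquad\text{and}\qquad\langle P,P\rangle_z=2e^{-2u}h_{\bar z}.\tag{8}$$

The first equation in (8) is the Gauss equation of $F$. See [10] for its analogue in $\mathbb R^{3,1}$.

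## 4. Surfaces of constant mean curvature 1 in $H^3$

### 4.1 Isothermic surfaces of spherical type

As in [9], we say that $f$ is of *spherical type* if $K\equiv1$. By (8), this means that the Laplacian of the Hopf lift $F$ is null.

*Suppose that $f$ is of spherical type.* Then the real function $h$ is constant by (8), and (7) reduces to $dP=h\,ds$. So $Q:=P-hs$ is a constant vector, and
$$\langle F,Q\rangle=-1,\qquad\langle Q,Q\rangle=h^2,\qquad-\langle s,Q\rangle=h.$$
Thus $F$ lies in the space form $E_Q$ of curvature $-h^2$, where it has mean curvature $h$ by (3).

*Suppose next that $f$ has constant mean curvature $H$ in some $E_Q$ with $\langle Q,Q\rangle=H^2$.* By (3), $\langle s,Q\rangle=-H$. So $Q\perp ds$, and hence $Q\perp dF$ by (5). Therefore $c:=-\langle F,Q\rangle$ is constant, and it is nonzero because $f$ lies in the space form.

The vector $Y:=Q+Hs$ is null, is orthogonal to $s$ and $ds$, and has $\langle Y,F\rangle=-c\neq0$. So it spans the second envelope. Since
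$$dY=H\,ds\qquad\text{and}\qquad\eta Y=-c\,\omega=c\,ds,$$
this envelope is a Darboux transform, with $\lambda=H/(2c)$. For $H=0$ it is the point $Q$. For $H\ne0$ it immerses into the sphere $Q^\perp$, because $\langle Y,Q\rangle=0$.

*Suppose finally that the second envelope is a Darboux transform.* Its lift $Y=P+\frac12\langle P,P\rangle F$ is orthogonal to $\omega$. So, by (4), $Y_z$ is a combination of $F_{\bar z}$ and $Y$. Both are orthogonal to $F_{\bar z}$, whence
$$\tfrac12\langle P,P\rangle=\langle Y,P\rangle=-2e^{-2u}\langle Y_z,F_{\bar z}\rangle=0.$$
By (8), $K\equiv1$.

The three implications form a cycle, and we have proved the characterization of [9, Sect. 4.3]:

**Theorem.** *For an isothermic immersion $f:M\to S^3$ without umbilics, the following are equivalent:*

1. *the central sphere congruence of $f$ induces a metric of Gauss curvature 1;*
2. *the second envelope of this congruence is a Darboux transform of $f$;*
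3. *$f$ has constant mean curvature $h\neq0$ in a hyperbolic space of curvature $-h^2$, or is minimal in a Euclidean space.*

*The Darboux transform in 2 is totally umbilic in the hyperbolic case, and is a point in the Euclidean case.*

### 4.2 Umbilics

Now allow $q$ and $\varrho$ to have zeros. Suppose that $f$ is not totally umbilic and that $K=1$ away from the umbilics. Let $\Omega$ be a component of the set of non-umbilic points, and let $Q$ and $h$ be its constants from section 4.1. We show that $\Omega$ is dense, by the device familiar from Radó's theorem in function theory.

Let $M'$ be the complement of the zeros of $q$, which is connected. On a small disc $D\subset M'$ with $q=dz^2$, take the lift with metric $|dz|^2$ and Hopf differential $\varrho\,dz^2$. On $\Omega\cap D$ the Hopf lift has $e^{-2u}=\varrho^2$, so $K=1$ reads $\Delta\log|\varrho|=-\varrho^2$.

Choose $w$ on $D$ with $\Delta w=\varrho^2$. Then $\log|\varrho|+w$ is harmonic on $\Omega\cap D$ and tends to $-\infty$ at $\partial\Omega\cap D$. Extended by $-\infty$, it is subharmonic on $D$. Hence either $D$ misses $\Omega$, or $D\setminus\Omega$ has measure zero.

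So the closure of $\Omega$ in $M'$ is open, and $\Omega$ is dense. By continuity, $\langle s,Q\rangle=-h$ on all of $M$. Thus,

**Theorem.** *Let $f$ be isothermic and not totally umbilic, with $K=1$ away from its umbilics. Then there is a single hyperbolic or Euclidean $E_Q$, of curvature $-h^2$, such that $f$ meets its ideal boundary at most in umbilics and has mean curvature $h$ everywhere else.*

Surfaces that do reach the boundary in this way are studied in [2].

### 4.3 Darboux transforms of a sphere

Let $g$ be a conformal immersion of $(M,q)$ into a 2-sphere, with lift $G$ and forms $\omega_G$, $\eta_G$. Let $f$ be a $\lambda$-Darboux transform of $g$, where $h:=2\lambda\neq0$. Write the sphere as $Q^\perp$ with $\langle Q,Q\rangle=h^2$.

Any lift of $f$ satisfies $dF=h\,\eta_GF+\alpha F$ for some 1-form $\alpha$, so $d\langle F,Q\rangle=\alpha\langle F,Q\rangle$. Hence $f$ either stays in the sphere or never meets it.

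In the second case, scale $F$ and $G$ so that $\langle F,Q\rangle=\langle F,G\rangle=-1$. Then $\alpha=0$, so $dF\perp G$. Consequently $F\perp dG$ and $dF=-h\,\omega_G$. Thus $F$ is a conformal immersion, and
$$\langle F_{z\bar z},G\rangle=-\langle F_z,G_{\bar z}\rangle=0.$$
The unit vector $s=(G-Q)/h$ is therefore orthogonal to $F$, $dF$ and $F_{z\bar z}$, so it is the central sphere. It is enveloped by $g$, and (3) gives $H=h$. Finally, $G=Q+h^2F+hn$ is the end point, for $h\tau\to\infty$, of the normal geodesic
$$\tau\mapsto h^{-2}\big((Q+h^2F)\cosh h\tau+hn\sinh h\tau-Q\big).$$

Conversely, let $F$ have constant mean curvature $h\ne0$ in $E_Q$, with $\langle Q,Q\rangle=h^2$ and no umbilics. The product of (2) with $Q$ shows that the Hopf differential of $F$ is holomorphic, and we take it as polarization. By (5), $G=Q+hs$ has $\omega_G=-dF/h$, so that $dF=h\,\eta_GF$. This recovers [9, Sect. 4.1] and its converse:

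**Theorem.** *For $\lambda\neq0$, a $\lambda$-Darboux transform $f$ of an immersion $g$ into a 2-sphere either stays in that sphere or has constant mean curvature $2\lambda$ in a hyperbolic space of curvature $-4\lambda^2$. In the second case $g$ envelopes the central spheres of $f$ and is its hyperbolic Gauss map. Every such surface without umbilics arises in this way.*

### 4.4 T-transforms of a minimal surface

Let $F$ have constant mean curvature $h\in\mathbb R$ in $E_Q$, with $\langle Q,Q\rangle=h^2$ and no umbilics. Polarize it by its Hopf differential, as above. Then $\eta F=\eta s=0$ and $\eta Q=ds$, so the map $T$ of section 3.2 satisfies
$$d(TF)=T\,dF,\qquad d(Ts)=T\,ds,\qquad d\big(T(Q+2\lambda s)\big)=0.$$
By the first two equations, $TF$ has the same metric and Hopf differential as $F$, and its central sphere congruence is $Ts$. The constant vector $\tilde Q=T(Q+2\lambda s)$ satisfies
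$$\langle TF,\tilde Q\rangle=-1,\qquad\langle\tilde Q,\tilde Q\rangle=(h-2\lambda)^2,\qquad-\langle Ts,\tilde Q\rangle=h-2\lambda.$$
The form $\eta$ of $TF$ is $T\eta T^{-1}$, so $T_{-\lambda}$ undoes $T_\lambda$. Taking $h=0$ and $h=-2\lambda$, we obtain [9, Sect. 4.2]:

**Theorem.** *Locally, away from umbilics and up to Möbius transformations, $T_\lambda$ is a bijection from Euclidean minimal surfaces to surfaces of constant mean curvature $-2\lambda$ in hyperbolic space of curvature $-4\lambda^2$. Here each surface is polarized by its Hopf differential.*

The null Laplacian can be seen explicitly in the following

### 4.5 Example

Split $\mathbb R^{4,1}=\mathbb R^2\oplus\mathbb R^{1,1}\oplus\mathbb R\mathbf e$ with a unit vector $\mathbf e$. For $0<\mu\ne1$ put $h=\frac12(1-\mu^2)$ and
$$A(y)=\tfrac1\mu(\cos\mu y,\sin\mu y)\in\mathbb R^2,\qquad B(x)=\tfrac1\mu(\sinh\mu x,\cosh\mu x)\in\mathbb R^{1,1},$$
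with $B$ timelike, so that $A+B$ is null. The map
$$F=\cosh x\,A+\tfrac1h\big((1-h)\cosh x\,B-\sinh x\,B'-\mathbf e\big)$$
takes values in the light cone, and
$$F_x=\sinh x\,(A+B)-\cosh x\,B',\qquad F_y=\cosh x\,A'.$$
Hence $e^u=\cosh x$, and
$$P=\frac{h\,(A+B)}{\cosh x},\qquad s=\frac{A+B}{\cosh x}-\mathbf e,\qquad\kappa=1.$$
So $F$ is a Hopf lift with null Laplacian, and $Q=P-hs=h\mathbf e$. These surfaces are Bryant's catenoid cousins [3].
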